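\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\contr}{{\mspace{1mu}\lrcorner\mspace{1.5mu}}}
\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
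\newcommand{\HH}{\mathbb{H}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Generalized periods of Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the period map for generalized deformations computes
exponential integrals. If a holomorphic function is Morse-Bott along a
compact K\"ahler manifold, its Brieskorn lattice is the
Fiorenza-Manetti period of the generalized deformation attached to it
by Teleman. When the critical manifold is Calabi-Yau, finitely many terms of
one stationary phase expansion determine this deformation, and hence
the category of matrix factorizations up to a topological twist. Not every
generalized deformation arises in this way: the odd Chern characters
give an obstruction. It is the only obstruction for tori and for
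Calabi-Yau complete intersections of dimension different from four.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$ and
write $H=H^*(X,\C)$. A generalized deformation of $X$ is a
Maurer-Cartan element $\xi$ of the differential graded Lie algebra
$\Poly_X$ of polyvector fields \cite{BK}. Fiorenza and Manetti \cite{FM}
attached to $\xi$ an automorphism $\Phi_\xi$ of $H$, which gives
Griffiths' period map when $\xi$ is a Beltrami differential, and
proposed it as the period of $\xi$ in general. However, the components of $\xi$
in $A^{0,a}_X(\wedge^aT_X)$ with $a\ge2$ do not deform the complex
structure. One would like to know which geometric object has
$\Phi_\xi$ as its period, how much of that object the period remembers, and
whether such an object exists for every $\xi$. This paper deals with these three questions.

Call \emph{higher deformation} a Maurer-Cartan element
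\[
\xi=\xi_2+\cdots+\xi_n,\qquad \xi_a\in A^{0,a}_X(\wedge^aT_X).
\]
Then $\xi(z)=\sum z^{a-1}\xi_a$ is a generalized deformation over
$\C[[z]]$, and we obtain two lattices in $H((z))$:
\[
B_0=\sum_p z^{-p}F^pH[[z]],\qquad B_\xi=\Phi_{\xi(z)}(B_0).
\]

On the other hand, let $f$ be a holomorphic function on a complex
manifold $U$, Morse-Bott along $X\subset U$ with oriented normal
bundle. The cohomology of the twisted de Rham complex
\[
\bigl(z^{-\bullet}\widehat\Omega_U^\bullet[[z]],\ d+z^{-1}df\wedge\bigr),
\]
completed along $X$, maps to $H((z))$ by the Thom isomorphism. On a form
$\eta$ of top degree this map is, up to normalization, the stationary phase expansion of
$\int e^{f/z}\eta$ in the directions normal to $X$. Its image $B_f$ is the
\emph{Brieskorn lattice} of $f$. Teleman \cite{Teleman} associated with $f$ a
higher deformation $\xi_f$ of $X$, which describes the category of
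matrix factorizations of $f$. We prove the following.

\begin{enumerate}
\item The Brieskorn lattice is the generalized period:
$B_f=B_{\xi_f}$. Conversely, $B_f$ determines the whole automorphism
$\Phi_{\xi_f(z)}$ (Theorem~\ref{thm.period}).

\item If $X$ is Calabi-Yau, then $B_f$ determines $\xi_f$. The first $n$
terms of the expansion of a single volume form are enough
(Theorem~\ref{thm.torelli}). For algebraic $f$, these terms and the
Stiefel-Whitney twist of the normal bundle determine the category of
matrix factorizations (Corollary~\ref{cor.mf}).

\item For every odd $k$, multiplication by $z^{-k}\ch_k(T_X)$ preserves
$B_f$. This fails for some lattices $B_\xi$. For instance,
every Calabi-Yau sixfold with $c_3\ne0$ in $H$ has higher deformations that
come from no Morse-Bott function (Theorem~\ref{thm.obstruction}).

\item The condition in (3) is also sufficient when $X$ is Calabi-Yau and the derivatives of
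the volume form span all the middle cohomology killed by the odd Chern
characters (Theorem~\ref{thm.image}). On tori and on Calabi-Yau complete
intersections of odd dimension, every higher deformation comes from a
Morse-Bott function. On Calabi-Yau complete intersections of even dimension $n\ge6$,
exactly those which preserve the polarization do (Theorem~\ref{thm.ci}).
\end{enumerate}

The proof of (1) does not expand the integral in Feynman diagrams. We
use a gauge transformation to move the Maurer-Cartan element describing
$(U,f)$ into the algebra generated by the Atiyah algebra of the normal
bundle and the constant normal bivectors. On this algebra Gaussian
integration commutes with contraction, and the result follows from the
Cartan identities.

\begin{example}
Let $U$ be the total space of a one-parameter deformation of a K3
surface $X$, with parameter $t$, Kodaira-Spencer class $\varphi$ and
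holomorphic $2$-forms $\Omega_t$. Take $f=t^2/2$. The normalized expansion of
$\int e^{f/z}\,\Omega_t\wedge dt$ is
\[
[\Omega_0]-\frac z2\,\frac{d^2[\Omega_t]}{dt^2}\Big|_{t=0}+\cdots.
\]
The $(0,2)$-component of the second term is
$-\frac z2\varphi^2\contr\Omega_0$. Hence (1) gives
$\xi_f=-\varphi^2/2$. This is the class by which Pomerleano and Preygel
disproved the conjecture of \cite{KRS} that matrix factorizations of a
Morse-Bott function are twisted $2$-periodic complexes on the critical
locus; see \cite{Teleman}.
\end{example}

The closest earlier work is \cite{FM} and \cite{Teleman}. The first
constructs $\Phi$, and the second constructs $\xi_f$ and proves the statement about
categories recalled in Remark~\ref{rem.teleman}. Lattices attached to
generalized deformations of Calabi-Yau manifolds, and their
normalization by an opposite subspace, are due to Barannikov
\cite{Bar}. After inverting $z$, formal twisted de Rham cohomology is
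computed by vanishing cycles \cite{SS}; statement (1) concerns the
lattice inside it. Statement (2) is modelled on the Torelli problem for
Brieskorn lattices of isolated singularities \cite{Hertling,HS}; for
Brieskorn modules of non-isolated singularities see \cite{BS}. The
classes in (3) are those through which the Grothendieck-Teichm\"uller
Lie algebra acts on polyvector fields \cite{DRW}. The operators used for
(4) are analogous to those in Givental's reconstruction formula for
quantum cohomology \cite{Givental}.

Our answer to the third question is not complete. We do not determine
which higher deformations come from Morse-Bott functions on an arbitrary
$X$, for example on a rigid Calabi-Yau threefold. For complete
intersection fourfolds we do so only for algebraic functions.

\medskip
\textbf{General notation.}
Calabi-Yau means compact, connected and K\"ahler with trivial canonical
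bundle. We write $A_Y$ for the smooth complex forms on a complex manifold $Y$,
$\sA_Y$ for their sheaf, and $d=\de+\debar$. The Hodge decomposition and filtration of
$H$ are denoted by $H^{p,q}$ and $F^p$, and $u^{p,q}$ is the
$(p,q)$-component of a class $u$. Differential graded Lie algebra is abbreviated
DGLA, and the gauge action is written $e^\lambda*\mu$.

\section{Lattices associated with generalized deformations}
\label{sec.lattices}

We use the conventions of \cite{FM}. For a complex manifold $Y$,
\[
\Poly^i_Y=\bigoplus_{b-a=i-1}A^{0,b}_Y(\wedge^aT_Y).
\]
Let $\bi_\xi$ be the contraction with $\xi$ and let
$\bl_\xi=[\de,\bi_\xi]$. The differential $D=-\debar$ and the bracket
satisfy the Cartan identities
\begin{equation}\label{eq.cartan}
\bi_{D\xi}=-[\debar,\bi_\xi],\qquad
\bi_{[\xi,\eta]}=[\bi_\xi,\bl_\eta],\qquad [\bi_\xi,\bi_\eta]=0.
\end{equation}
They imply that $\bl$ is a morphism of DGLAs.

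If $\xi_a$ is the component of $\xi$ with values in $\wedge^aT_Y$, put
$\xi(z)=\sum z^{a-1}\xi_a$. The map $\xi\mapsto\xi(z)$ commutes with $D$
and with the bracket. Since $\bl_{\xi_a}$ lowers the holomorphic degree
by $a-1$, the operator $\bl_{\xi(z)}$ preserves
\[
A_Y^+=\bigoplus_p z^{-p}A_Y^{p,*}[[z]].
\]

A holomorphic function $q$ on $Y$ is a Maurer-Cartan element of
$\Poly_Y$. Set
\[
D_q=D+[q,-],\qquad \nabla=d+\bl_{q(z)}=d+z^{-1}dq\wedge,\qquad
\nabla_\mu=\nabla+\bl_{\mu(z)}.
\]
The next lemma is a formal computation. We shall apply it in spaces that are
complete for a grading in which $\nabla$ has weight zero and $\mu$,
$\lambda$ have positive weight, so that all series converge.

\begin{lemma}\label{lem.gauge}
Let $\mu$ be a Maurer-Cartan element for $D_q$.
\begin{enumerate}
\item One has $\nabla e^{\bi_{\mu(z)}}=e^{\bi_{\mu(z)}}\nabla_\mu$.
\item If $\mu'=e^\lambda*\mu$, then
$\nabla_{\mu'}e^{\bl_{\lambda(z)}}=e^{\bl_{\lambda(z)}}\nabla_\mu$, and
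the morphisms of complexes $e^{\bi_{\mu'(z)}}e^{\bl_{\lambda(z)}}$ and
$e^{\bi_{\mu(z)}}$ are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $(z)$ from the notation. By \eqref{eq.cartan},
\[
e^{-\bi_\mu}\nabla e^{\bi_\mu}
=\nabla+[\nabla,\bi_\mu]+\tfrac12[[\nabla,\bi_\mu],\bi_\mu]
=\nabla+\bl_\mu-\bi_{D_q\mu+\frac12[\mu,\mu]},
\]
which is (1). The first assertion of (2) holds because $\bl$ is a
morphism of DGLAs. For the second, put $\mu_\tau=e^{\tau\lambda}*\mu$. Then
$\dot\mu_\tau=[\lambda,\mu_\tau]-D_q\lambda$, and \eqref{eq.cartan} gives
$[\nabla_{\mu_\tau},\bi_\lambda]=\bl_\lambda+\bi_{\dot\mu_\tau}$. Therefore
\[
\frac d{d\tau}\bigl(e^{\bi_{\mu_\tau}}e^{\tau\bl_\lambda}\bigr)
=\nabla h_\tau+h_\tau\nabla_\mu,\qquad
h_\tau=e^{\bi_{\mu_\tau}}\,\bi_\lambda\, e^{\tau\bl_\lambda}.
\]
In each weight both sides are polynomials in $\tau$, and we integrate
from $0$ to $1$.
\end{proof}

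For the rest of this section $Y=X$ and $q=0$. Higher deformations are the
Maurer-Cartan elements of the nilpotent DGLA
\[
\Poly_X^+=\bigoplus_{a\ge2}A^{0,*}_X(\wedge^aT_X),
\]
and we consider them up to the gauge action of this DGLA.

Let $\xi$ be a higher deformation. Fix a K\"ahler metric, with Green
operator $G$, and put $h=\debar^*G$. The operator $h$ anticommutes with $\de$, and it is a
contracting homotopy of $(\de A_X,\debar)$. For a harmonic form $\omega$
define
\[
\omega_\xi=\sum_{k\ge0}(-h\,\bl_{\xi(z)})^k\omega .
\]
The sum is finite, because $\bl_{\xi(z)}$ lowers the holomorphic degree.
Since $\bl_{\xi(z)}$ sends $\de$-closed forms to $\de$-exact ones,
$\omega_\xi-\omega$ is $\de$-exact. Using $(\debar+\bl_{\xi(z)})^2=0$ one finds that
$u=(d+\bl_{\xi(z)})\omega_\xi$ satisfies $u=-h\,\bl_{\xi(z)}u$, so that
$u=0$. The period of \cite{FM} is then
\[
\Phi_{\xi(z)}[\omega]=\bigl[e^{\bi_{\xi(z)}}\omega_\xi\bigr].
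\]
As in the introduction we put $B_\xi=\Phi_{\xi(z)}(B_0)$, where
\[
B_0=\bigoplus_{p,q}z^{-p}H^{p,q}[[z]]
=\Bigl\{\sum v_jz^j\in H((z))\ \Big|\ v_j\in F^{-j}\Bigr\}.
\]

\begin{proposition}\label{prop.free}
The map $e^{\bi_{\xi(z)}}$ induces an isomorphism from
$H^*(A_X^+,d+\bl_{\xi(z)})$ onto $B_\xi$. In particular $B_\xi$ depends
only on the gauge class of $\xi$.
\end{proposition}

\begin{proof}
Filter $A_X^+$ by the subcomplexes of $\de$-exact and of $\de$-closed
elements. By the $\de\debar$-lemma, $\de A_X$ and $A_X/\ker\de$ are
$\debar$-acyclic in each holomorphic degree. The corresponding graded
pieces of $A_X^+$ have differential $\debar+\bl_{\xi(z)}$, and they are
acyclic because $\bl_{\xi(z)}$ lowers this degree. The remaining piece is
$B_0$, with zero differential. Hence the cohomology is the free $\C[[z]]$-module on
the classes $z^{-p}\omega_\xi$, where $\omega$ runs through bases of the
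spaces of harmonic $(p,q)$-forms. These are sent to a basis of $B_\xi$.
The last assertion follows from Lemma~\ref{lem.gauge}.
\end{proof}

\begin{lemma}\label{lem.birkhoff}
The lattice $B_\xi\subset H((z))$ determines the Hodge filtration of $X$
and the automorphism $\Phi_{\xi(z)}$.
\end{lemma}

\begin{proof}
Write $\Phi_{\xi(z)}=\Id+\sum_{j\ge1}z^j\Phi_j$. As for $B_0$, the space
$F^p$ consists of the coefficients of $z^{-p}$ in the elements of
$B_\xi\cap z^{-p}H[[z]]$. By complex conjugation we recover the spaces $H^{p,q}$.

The class of a closed form is its harmonic projection. This projection preserves
bidegrees and kills $\omega_\xi-\omega$. Every other term of
$e^{\bi_{\xi(z)}}\omega_\xi-\omega$ contains a factor
$z^{a-1}\bi_{\xi_a}$, which lowers the holomorphic degree by $a$.
Thus $\Phi_j$ lowers the holomorphic degree by at least $j+1$. Put
\[
B_-=\bigoplus_{p,q}z^{-p-1}H^{p,q}[z^{-1}].
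\]
The nilpotent operator $\Phi_{\xi(z)}-\Id$ sends both $B_-$ and
$z^{-p}H^{p,q}$ into $B_-$. Hence $H((z))=B_\xi\oplus B_-$, and for
$u\in H^{p,q}$ the vector $\Phi_{\xi(z)}(z^{-p}u)$ is the only element of
$B_\xi\cap(z^{-p}u+B_-)$.
\end{proof}

We shall compare higher deformations one component at a time. For $a\ge2$, write
\[
\xi'\equiv_a\xi+\delta
\]
if $\xi'_b=\xi_b$ for $b<a$ and $\xi'_a=\xi_a+\delta$. The Maurer-Cartan
equations then give $D\delta=0$. Thus $\delta$ has a class in
$H^a(\wedge^aT_X)$, and it acts on Dolbeault cohomology by an operator
$\bi_\delta\colon H^{p,q}\to H^{p-a,q+a}$.

\begin{lemma}\label{lem.variation}
Suppose that $\xi'\equiv_a\xi+\delta$. Then
\[
\Phi_{\xi'(z)}-\Phi_{\xi(z)}=z^{a-1}\bi_\delta+O(z^a).
\]
If the class of $\delta$ is zero, then $\xi'$ is gauge equivalent to some
$\xi''$ with $\xi''\equiv_a\xi$.
\end{lemma}

\begin{proof}
The form $\omega_{\xi'}-\omega_\xi$ is $\de$-exact and divisible by
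$z^{a-1}$. Therefore
\[
e^{\bi_{\xi'(z)}}\omega_{\xi'}-e^{\bi_{\xi(z)}}\omega_\xi
=z^{a-1}(\bi_\delta\omega+\de\gamma)+O(z^a)
\]
for some $\gamma$, and we take harmonic projections. If
$\delta=D\lambda$, put $\xi''=e^\lambda*\xi'$.
\end{proof}

\section{Maurer-Cartan elements associated with Morse-Bott functions}
\label{sec.morsebott}

Let $X$ be a submanifold of codimension $r$ of a complex manifold $U$. A
holomorphic function $f$ on $U$ is \emph{Morse-Bott along $X$} if $f$ and
$df$ vanish on $X$ and the quadratic part $q$ of $f$ is a nondegenerate
form on the normal bundle $\nu\colon N\to X$. By the Morse lemma with
parameters, each point of $X$ has a \emph{Morse chart}
$(y_1,\dots,y_n,x_1,\dots,x_r)$, in which $X=\{x=0\}$ and
$f=\frac12\sum x_j^2$.

Let $\sT^a_s\subset\nu_*\wedge^aT_N$ and $\Omega^k_s\subset\nu_*\Omega^k_N$
be the subsheaves of sections homogeneous of degree $s$ under
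dilation of the fibres. Here $x_j$ and $dx_j$ have degree $1$, and
$\de/\de x_j$ has degree $-1$. These sheaves are vector bundles on $X$. Define
\emph{weights} by
\[
\operatorname{wt}(\sT^a_s)=s+2(a-1),\qquad
\operatorname{wt}(z^j\Omega^k_s)=s+2j.
\]
The weight is additive under the bracket. The function $q$ and the operators $D_q$ and
$\nabla$ have weight zero, while $\bi_{\mu(z)}$ and $\bl_{\mu(z)}$ have the weight
of $\mu$. We use the same definitions on $X$, with $s=0$.

The sum of the spaces $A_X^{0,*}(\sT^a_s)$ of positive weight is a
subDGLA of $(\Poly_N,D_q)$. Let $P$ be its completion with respect to the
weight. Similarly let $\sM$ be the sheaf of series
\[
\sum_{w\ge w_0}m_w,\qquad
m_w\in\bigoplus_{k}\bigoplus_{s+2j=w}z^j\sA_X^{0,*}(\Omega^k_s),
\]
and let $\sM^+\subset\sM$ be the subsheaf where only terms with $j\ge-k$
occur. The identities \eqref{eq.cartan} hold on $\sM$, because they hold on
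$N$. The operators $\nabla$ and $\bl_{\mu(z)}$ preserve $\sM^+$.

Denote by $\widehat\Omega_U^k$ the completion of $\Omega^k_U$ along $X$, and by
\[
\sB_f=\bigl(z^{-\bullet}\widehat\Omega_U^\bullet[[z]],\ d+z^{-1}df\wedge\bigr)
\]
the twisted de Rham complex, a complex of sheaves on $X$. The complex
$(\sM^+,\nabla)$ is the Dolbeault resolution of $\sB_q$.

\begin{lemma}\label{lem.model}
The pair $(U,f)$ determines, up to gauge equivalence, a Maurer-Cartan
element $\mu\in P$ such that $(\sM^+,\nabla_\mu)$ is a fine resolution of
$\sB_f$. Over a Morse chart one has $\mu=e^\lambda*0$, and the resolution is the
identification $\sB_f\cong\sB_q$ followed by $e^{\bl_{\lambda}}$.
\end{lemma}

\begin{proof}
Let $\mathfrak g\subset\prod_{s\ge1}\sT^1_s$ be the sheaf of formal vector
fields that annihilate $q$. It is a product of vector bundles. Cover $X$ by Morse charts.
Each of them identifies the formal neighbourhood of $X$ in $U$ locally with that
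of the zero section of $N$, carries $f$ to $q$, and induces the
identity on $X$ and on $N$. The resulting isomorphisms
$\psi_i\colon\sB_f\to\sB_q$ therefore satisfy
$\psi_i\psi_j^{-1}=e^{\bl_{v_{ij}}}$, with $v_{ij}$ a section of $\mathfrak g$.

Using a partition of unity, one weight at a time, we find smooth
sections $\lambda_i$ of $\mathfrak g$ with
$e^{\lambda_i}e^{v_{ij}}=e^{\lambda_j}$. Since $D_qv_{ij}=0$, the
elements $e^{\lambda_i}*0$ glue to a Maurer-Cartan element $\mu$. The maps
$e^{\bl_{\lambda_i}}\psi_i$ also glue, and by Lemma~\ref{lem.gauge} they give the
required resolution. Two choices of the $\lambda_i$ differ by a global gauge transformation, and two
covers can be compared through their union.
\end{proof}

We now transport $\mu$ to $X$. Let $\mathfrak a\subset\sT^1_0$ be the
sheaf of vector fields of degree zero that annihilate $q$. This is the Atiyah algebra of
$(N,q)$:
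\[
0\to\mathfrak{so}(N)\to\mathfrak a\to T_X\to0 .
\]
The sheaf $\sT^2_{-2}=\wedge^2N$ consists of the vertical bivectors that are constant on the
fibres. We have
\[
[\mathfrak a,\wedge^2N]\subset\wedge^2N,\qquad
[\wedge^2N,\wedge^2N]=[\wedge^2N,\Oh_X]=0,
\]
and $[q,-]$ maps $\wedge^2N$ isomorphically onto $\mathfrak{so}(N)$. Thus
$\wedge^2N\to\mathfrak a$ is a differential graded Lie algebroid, and
\[
\sK=\wedge^*\mathfrak a\otimes_{\Oh_X}\operatorname{Sym}^*(\wedge^2N)
\]
is a sheaf of differential Gerstenhaber algebras. A product of $k$
generators is given weight $2(k-1)$. The inclusion of the generators and the
anchor extend to two morphisms of differential Gerstenhaber algebras
\begin{equation}\label{eq.zigzag}
\Bigl(\bigoplus_{a,s}\sT^a_s,\,[q,-]\Bigr)
\xleftarrow{\ \ \sigma\ \ }\sK\xrightarrow{\ \ \rho\ \ }(\wedge^*T_X,0),
\end{equation}
where $\rho(\wedge^2N)=0$. Both preserve weights.

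\begin{lemma}\label{lem.zigzag}
In each weight, $\sigma$ and $\rho$ are quasi-isomorphisms of bounded
complexes of vector bundles.
\end{lemma}

\begin{proof}
The map $\rho$ is the sum of the graded symmetric powers of the
quasi-isomorphism $(\wedge^2N\to\mathfrak a)\to T_X$. Locally the
left-hand side of \eqref{eq.zigzag} is the tensor product of
$\wedge^*T_X$ with the Koszul complex of $x_1,\dots,x_r$. Hence restriction to
the zero section, followed by $d\nu$, is a quasi-isomorphism from it to
$\wedge^*T_X$. Its composition with $\sigma$ is $\rho$.
\end{proof}

Let $K$ be the completed positive weight part of $A_X^{0,*}(\sK)$. We obtain
morphisms of DGLAs
\[
P\xleftarrow{\ \ \sigma\ \ }K\xrightarrow{\ \ \rho\ \ }\Poly_X^+
\]
which are quasi-isomorphisms in each weight. A morphism of complete,
positively graded DGLAs with this property is bijective on gauge classes of
Maurer-Cartan elements \cite{GM,DR}.

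\begin{definition}\label{def.xi}
Choose a Maurer-Cartan element $\kappa\in K$ such that $\sigma(\kappa)$ is
gauge equivalent to $\mu$. The \emph{higher deformation of $f$} is
$\xi_f=\rho(\kappa)$. It is well defined up to gauge equivalence.
\end{definition}

\begin{remark}\label{rem.teleman}
Up to the sign conventions for the Schouten bracket, this is Teleman's
class. For $\eta\in P$, let $\overline\eta$ be its image under
$\wedge^*T_N\to\nu^*\wedge^*T_X$, and let $\chi(\eta)$ be the critical
value of $q+\overline\eta$ along the fibres of $\nu$. By
\cite[Theorem~3]{Teleman}, $\chi$ is an $L_\infty$-morphism. It is
homogeneous for the weight, so it respects gauge equivalence. Now
$\overline{\sigma(\kappa)}=\rho(\kappa)$ is constant on the fibres. Hence
$\chi(\sigma(\kappa))=\xi_f$, and $\chi(\mu)$ is gauge equivalent to $\xi_f$.

Suppose that $f$ is a regular function on a smooth algebraic variety $U$,
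with projective critical locus $X$. Then \cite[Theorem~2]{Teleman} states that the
category $\MF(U,f)$ of matrix factorizations is equivalent to the deformation by $\chi(\mu)$ of the
category of twisted $2$-periodic coherent complexes on $X$. The
\emph{twist} consists of the parity of $r$, the class $w_1(N)$, and the
image of $w_2(N)$ in $H^2(X,\Oh_X^*)$. This remark is used only in
Corollary~\ref{cor.mf}.
\end{remark}

\begin{remark}\label{rem.orientation}
An \emph{orientation} is a reduction of the structure group of $(N,q)$ to
$SO(r,\C)$. One can always be arranged without changing $\xi_f$. Indeed, the flat
orthogonal line bundle $\det N$ extends to a neighbourhood of $X$, and we may
add its quadratic form to $f$ on its total space. The new normal bundle
$N\oplus\det N$ is oriented. The flat connection lifts $P$, $K$ and $\mu$ to it,
compatibly with $\sigma$ and $\rho$. From now on all Morse-Bott functions
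are oriented.
\end{remark}

\section{Gaussian integrals and generalized periods}
\label{sec.gaussian}

In an oriented orthonormal frame of $N$, write $dx=dx_1\wedge\dots\wedge dx_r$ and
$\Delta=\sum\de^2/\de x_j^2$. For a form $\alpha$ on $X$ and a polynomial
$g(x)$ put
\[
I(\alpha\wedge g\,dx)=z^r\,\bigl(e^{-z\Delta/2}g\bigr)(0)\;\alpha,
\]
and let $I$ vanish on the monomials that do not contain all of $dx_1,\dots,dx_r$.
This is the formal integral of $e^{q/z}$ along the fibres. It does not
depend on the frame, because the projection
$\Omega_N^{k+r}\to\nu^*\Omega_X^k\otimes\Omega^r_{N/X}$ is canonical and
$\Delta$ and $dx$ are invariant under $SO(r,\C)$. The map $I$ is homogeneous of weight
$r$, so it extends to
\[
I\colon\sM\to\sA_X((z)),\qquad I(\sM^+)\subset\sA_X^+.
\]

\begin{lemma}\label{lem.gauss}
\begin{enumerate}
\item One has $I\nabla=dI$, and $I\colon(\sM^+,\nabla)\to(\sA_X^+,d)$ is a
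quasi-isomorphism of degree $-r$ in each weight.
\item For every $\kappa\in K$ one has
$I\,\bi_{\sigma(\kappa)(z)}=\bi_{\rho(\kappa)(z)}\,I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are local. Before completion, $(\sM^+,\nabla)$ is the tensor
product over $\C[z]$ of $(\sA_X^+,d)$ with $r$ copies of the complex
\[
\C[x,z]\to z^{-1}\C[x,z]\,dx,\qquad g\mapsto z^{-1}(x+z\de_x)g\,dx
\]
in one variable $x$. The operator $x+z\de_x$ is injective, and its image is complementary to
$\C[z]$. This image is killed by $g\mapsto(e^{-z\de_x^2/2}g)(0)$, since
$e^{-z\de_x^2/2}(x+z\de_x)=x\,e^{-z\de_x^2/2}$. This proves (1).

In a local frame, $\sigma(\kappa)$ is the sum of the constant horizontal
lift of $\rho(\kappa)$ and of terms that contain some $\de/\de x_j$.
Contraction with the first commutes with $I$. Contraction with one of the
others gives a form without $dx_j$, which is killed by $I$.
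\end{proof}

\begin{lemma}\label{lem.thom}
The complex $\sB_f[z^{-1}]$ has only one nonzero cohomology sheaf. It lies in degree
$r$, and it is the constant sheaf $\C((z))\,\theta$, where $\theta$ is the class of
$z^{-r}dx$ in any oriented Morse chart. The resulting Thom isomorphism
\[
\HH^{*+r}(X,\sB_f[z^{-1}])\cong H((z))
\]
is induced by $I\,e^{\bi_{\mu(z)}}$.
\end{lemma}

\begin{proof}
Compose the resolution of Lemma~\ref{lem.model} with $Ie^{\bi_{\mu(z)}}$. We get
a global morphism of complexes $\sB_f[z^{-1}]\to\sA_X((z))$ of degree $-r$, and the target is a fine
resolution of $\C((z))$. By Lemma~\ref{lem.gauge}(2), over the $i$-th
Morse chart this morphism is homotopic to $I\psi_i$. By
Lemma~\ref{lem.gauss}(1) it is therefore a quasi-isomorphism, and it sends the class
of $z^{-r}dx$ to $1$. Any oriented Morse chart can be included in the cover.
\end{proof}

\begin{definition}
The \emph{Brieskorn lattice} $B_f\subset H((z))$ is the image of
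$\HH^{*+r}(X,\sB_f)$ under the Thom isomorphism.
\end{definition}

\begin{theorem}\label{thm.period}
Let $f$ be Morse-Bott along a compact K\"ahler manifold $X$. Then
$\HH^*(X,\sB_f)$ is a free $\C[[z]]$-module, and
\[
B_f=\Phi_{\xi_f(z)}\Bigl(\sum_pz^{-p}F^pH[[z]]\Bigr).
\]
The lattice $B_f$ determines the Hodge filtration of $X$ and the
automorphism $\Phi_{\xi_f(z)}$.
\end{theorem}

\begin{proof}
Let $M^+=\Gamma(X,\sM^+)$. By Lemmas~\ref{lem.model} and~\ref{lem.thom}, the
map $\HH^{*+r}(X,\sB_f)\to H((z))$ is the one induced by
$Ie^{\bi_{\mu(z)}}$ on the cohomology of $(M^+,\nabla_\mu)$. Take $\kappa$ as in
Definition~\ref{def.xi}, and write $\mu'=\sigma(\kappa)=e^\lambda*\mu$ and
$\xi=\rho(\kappa)$. The operator $e^{\bl_{\lambda(z)}}$ is an automorphism of $M^+$, so
Lemma~\ref{lem.gauge}(2) allows us to replace $\mu$ by $\mu'$.

Lemma~\ref{lem.gauss}(2) gives
\begin{equation}\label{eq.intertwine}
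I\,e^{\bi_{\mu'(z)}}=e^{\bi_{\xi(z)}}\,I .
\end{equation}
Together with Lemma~\ref{lem.gauge}(1), this shows that
\[
I\colon(M^+,\nabla_{\mu'})\to(A_X^+,d+\bl_{\xi(z)})
\]
is a morphism of complexes. Both complexes are complete for the weight
filtration, with weights bounded below. On the associated graded complexes $I$ is a
quasi-isomorphism, by Lemma~\ref{lem.gauss}(1) and because the sheaves are fine. Hence $I$ is a
quasi-isomorphism. The theorem now follows from \eqref{eq.intertwine},
Proposition~\ref{prop.free} and Lemma~\ref{lem.birkhoff}.
\end{proof}

\section{A Torelli theorem in the Calabi-Yau case}
\label{sec.torelli}

Let $X$ be Calabi-Yau, with holomorphic volume form $\Omega$. Contraction
with $\Omega$ is an isomorphism $H^a(\wedge^aT_X)\cong H^{n-a,a}$. A
\emph{volume period} of a higher deformation $\xi$ is a series
\[
v=[\Omega]+v_1z+v_2z^2+\cdots\in z^nB_\xi,\qquad v_j\in H^n(X,\C).
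\]
An example is $\Phi_{\xi(z)}[\Omega]$. A volume period of $f$ is a volume
period of $\xi_f$.

If $\eta$ is a holomorphic form of top degree on $U$, equal to
$\Omega\wedge dx$ along $X$, then the image of $z^{-r}\eta$ under the Thom
isomorphism is a volume period of $f$. Indeed $z^{-n-r}\eta$ is a cocycle
of $\sB_f$, and the term of lowest weight in the image is
$I(z^{-r}\Omega\wedge dx)=\Omega$. This is the normalized stationary phase
expansion of $\int e^{f/z}\eta$.

\begin{lemma}\label{lem.volume}
Let $v$ and $v'$ be volume periods of $\xi$ and $\xi'$, and suppose that
$v'-v=z^{a-1}u+O(z^a)$ with $a\ge2$. Then, after a gauge transformation of $\xi'$,
\[
\xi'\equiv_a\xi+\delta\qquad\text{with}\qquad[\delta\contr\Omega]=u^{n-a,a}.
\]
\end{lemma}

\begin{proof}
Suppose that $\xi'\equiv_b\xi+\delta$ for some $b\le a$ and some $\delta$, as is certainly
the case for $b=2$. Let $u_b$ be the coefficient of $z^{b-1}$ in $v'-v$.
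By Lemma~\ref{lem.variation}, the coefficient of $z^{b-1}$ in
\[
\Phi_{\xi'(z)}^{-1}v'-\Phi_{\xi(z)}^{-1}v\ \in\ z^nB_0
\]
is $u_b-[\delta\contr\Omega]$. It lies in $F^{n-b+1}$, so
$[\delta\contr\Omega]=u_b^{n-b,b}$. If $b=a$ we are done. If $b<a$, then
$u_b=0$ and $\delta$ is exact. We remove it by a gauge transformation and pass to $b+1$.
\end{proof}

\begin{theorem}\label{thm.torelli}
Let $f$ and $f'$ be functions on possibly different manifolds, both Morse-Bott along the
Calabi-Yau $n$-fold $X$. The following are equivalent:
\begin{enumerate}
\item $\xi_f$ and $\xi_{f'}$ are gauge equivalent;
\item $B_f=B_{f'}$;
\item $f$ and $f'$ have volume periods that agree modulo $z^n$.
\end{enumerate}
Moreover, if $v=\sum v_jz^j$ is any volume period of $f$, then $\xi_f$ is
trivial if and only if $v_j\in F^{n-j}$ for $0<j<n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.period}, (1) implies (2), and (2) clearly implies (3). Lemma~\ref{lem.volume}
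with $a=n+1$ shows that (3) implies (1). The last condition
says that $v$ is also a volume period of the deformation $0$, so the same argument applies.
\end{proof}

In particular, if the stationary phase approximation is exact for one
volume form, then $\xi_f$ is trivial. From Remark~\ref{rem.teleman} we also obtain:

\begin{corollary}\label{cor.mf}
Let $f$ and $f'$ be regular Morse-Bott functions on smooth algebraic varieties $U$ and $U'$,
with the same projective Calabi-Yau $n$-fold as critical locus and with the
same twist. If they have volume periods that agree modulo $z^n$, then
$\MF(U,f)$ and $\MF(U',f')$ are equivalent.
\end{corollary}

\section{An obstruction from Chern classes}
\label{sec.obstruction}

Say that a higher deformation $\xi$ \emph{preserves} a class $c\in H^{k,k}$ if
\[
z^{-k}c\cdot B_\xi\subset B_\xi.
\]
The deformation $0$ preserves every such class.

\begin{lemma}\label{lem.commute}
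Suppose that $\xi$ and $\xi'$ both preserve $c\in H^{k,k}$ and that
$\xi'\equiv_a\xi+\delta$. Then $\bi_\delta$ commutes with multiplication by
$c$ on $H$. If $X$ is Calabi-Yau and $k>0$, then
$c\cdot[\delta\contr\Omega]=0$.
\end{lemma}

\begin{proof}
Write $\Phi_{\xi(z)}^{-1}\,c\,\Phi_{\xi(z)}=\sum C_jz^j$, and define $C_j'$ in
the same way for $\xi'$. The hypothesis means that $C_j$ and $C_j'$ send $F^p$ into
$F^{p+k-j}$. By Lemma~\ref{lem.variation},
$C'_{a-1}-C_{a-1}=[c,\bi_\delta]$. This operator therefore sends $H^{p,q}$ into
\[
F^{p+k-a+1}\cap H^{p+k-a,\,q+k+a}=0 .
\]
For the last assertion, apply it to $[\Omega]$ and use $c\cdot[\Omega]=0$.
\end{proof}

\begin{proposition}\label{prop.chern}
For every holomorphic vector bundle $E$ on $U$ and every $k$, the
deformation $\xi_f$ preserves $\ch_k(E|_X)$.
\end{proposition}

\begin{proof}
By Chern-Weil theory, $\ch_k(E)$ comes from $\HH^{2k}(U,\Omega_U^{\ge k})$. The
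wedge product is a morphism of complexes
$z^{-k}\Omega_U^{\ge k}|_X\otimes\sB_f\to\sB_f$. Hence $z^{-k}\ch_k(E)$ acts
on $\HH^*(X,\sB_f)$. After inverting $z$, the wedge product extends to
$\Omega_U^\bullet|_X\simeq\C_X$. The action thus corresponds under the Thom
isomorphism to the cup product, which therefore preserves $B_f=B_{\xi_f}$.
\end{proof}

\begin{lemma}\label{lem.unobstructed}
If $X$ is Calabi-Yau and $a\ge2$, then for every $D$-closed
$\delta\in A_X^{0,a}(\wedge^aT_X)$ there is a higher deformation $\xi$ with $\xi\equiv_a0+\delta$.
\end{lemma}

\begin{proof}
Suppose that $\xi=\xi_a+\dots+\xi_b$, with $\xi_a=\delta$, solves the
Maurer-Cartan equation modulo $\wedge^{>b}T_X$. Then $\xi(z)$ is a generalized
deformation over $\C[z]/(z^b)$. The obstruction to lifting it to $\C[z]/(z^{b+1})$ is
the class of the $\wedge^{b+1}T_X$-component of $\frac12[\xi,\xi]$. This class vanishes, because generalized
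deformations of Calabi-Yau manifolds are unobstructed \cite{BK,FM}. We can therefore choose $\xi_{b+1}$.
\end{proof}

\begin{theorem}\label{thm.obstruction}
If $f$ is Morse-Bott along a compact K\"ahler manifold $X$, then $\xi_f$
preserves $\ch_k(T_X)$ for every odd $k$.

Suppose that $X$ is Calabi-Yau and that $\ch_k(T_X)\cdot H^{n-a,a}\ne0$ for some
odd $k$ and some $a\ge2$. Then $X$ has a higher deformation that is not gauge
equivalent to $\xi_f$ for any Morse-Bott function $f$.
\end{theorem}

\begin{proof}
The form $q$ identifies $N$ with its dual, so $\ch_k(N)=0$ for odd $k$.
Hence $\ch_k(T_X)=\ch_k(T_U|_X)$, and Proposition~\ref{prop.chern} applies.

For the second assertion choose a cocycle $\delta$ with
$\ch_k(T_X)\cdot[\delta\contr\Omega]\ne0$, and let $\xi$ be given by
Lemma~\ref{lem.unobstructed}. By Lemma~\ref{lem.commute}, applied to $0$ and $\xi$, the deformation
$\xi$ does not preserve $\ch_k(T_X)$.
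\end{proof}

On a Calabi-Yau manifold $\ch_3=c_3/2$. By Poincar\'e duality, the theorem applies with $k=a=3$
to every Calabi-Yau sixfold with $c_3\ne0$ in $H$.

\section{Landau-Ginzburg models from classical deformations}
\label{sec.classical}

Let $X$ be Calabi-Yau. Let $\sX\to S$ be a smooth proper family over an open neighbourhood
$S$ of $0$ in $\C^m$, with coordinates $t_1,\dots,t_m$ and central fibre $X$. Near $X$, extend
$\Omega$ to a relative holomorphic volume form $\Omega_t$. The Gauss-Manin
trivialization makes $[\Omega_t]$ a holomorphic function of $t$ with values in
$H^n(X,\C)$.

For a polynomial $g(p_1,\dots,p_m)$ without constant or
linear terms, consider the function
\[
f_g=\sum_{i=1}^mt_ip_i+g(p)\qquad\text{on}\qquad U=\sX\times\C^m .
\]
Write $g=\sum p_ig_i(p)$ and $t_i'=t_i+g_i(p)$. Then $f_g=\sum t_i'p_i$.
Thus the critical locus of $f_g$ is $X=\{t=p=0\}$, and $f_g$ is
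Morse-Bott along it with trivial normal bundle. Moreover the form
$dt\wedge dp=dt'\wedge dp$ is a nonzero constant multiple of the form $dx$ of a
Morse chart.

\begin{proposition}\label{prop.formula}
The series
\[
v_g=\exp\bigl(z^{-1}g(-z\de_t)\bigr)[\Omega_t]\,\Big|_{t=0}
\]
is a volume period of $f_g$.
\end{proposition}

\begin{proof}
Define a continuous $\C[[z]]$-linear functional on $\C[[t,p,z]]$ by
\[
\Lambda\bigl(c(t)p^\alpha\bigr)=
\exp\bigl(z^{-1}g(-z\de_t)\bigr)(-z\de_t)^\alpha c\,\Big|_{t=0}.
\]
It is well defined, because a monomial of degree $k$ in $t,p$ is sent to a
series of order at least $k/2$ in $z$. It clearly vanishes on the image of
$z\de_{t_i}+p_i$. For a series $R(p)$ one has
$[R(-z\de_t),t_i]=-z(\de_{p_i}R)(-z\de_t)$. Taking $R=e^{g/z}p^\alpha$, we see
that $\Lambda$ also vanishes on the image of $z\de_{p_i}+t_i+\de_{p_i}g$.

So $\Lambda$ kills the coboundaries of top degree in the twisted de Rham complex of
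$f_g$ in the variables $t,p$. By Lemma~\ref{lem.gauss}(1) with $X$ a point,
the cohomology of this complex becomes one-dimensional after inverting $z$, with basis
$dt\wedge dp$. Since $\Lambda(1)=1$, the form $c(t)\,dt\wedge dp$ is
cohomologous to $\Lambda(c)\,dt\wedge dp$.

Now the wedge product with $z^{-2m}dt\wedge dp$ is a morphism of complexes
\[
\Omega^\bullet_{\sX/S}|_X\to\sB_{f_g}[z^{-1}]
\]
of degree $2m$. Its source resolves the constant sheaf with fibre $\Oh_{S,0}$.
By what we have just seen, on cohomology sheaves it is a constant multiple of
$c\mapsto\Lambda(c)\,\theta$. On hypercohomology it is therefore the same multiple of
\[
\Id\otimes\Lambda\colon H\otimes\Oh_{S,0}\to H((z)).
\]
It sends the class of $z^{-n}\Omega_t$ to that of the cocycle
$z^{-n-2m}\Omega_t\wedge dt\wedge dp$ of $\sB_{f_g}$. Hence
$z^{-n}v_g\in B_{f_g}$. Finally $v_g\equiv[\Omega]$ modulo $z$.
\end{proof}

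Let $Y^a\subset H^{n-a,a}$ be the space of the components
$\bigl(\gamma(\de_t)[\Omega_t]|_{t=0}\bigr)^{n-a,a}$, where $\gamma$ runs through the
homogeneous polynomials of degree $a$. By Griffiths' description of the
derivative of the period map, $Y^a$ is spanned by the iterated contractions of $\Omega$ with $a$
Kodaira-Spencer classes of the family.

\begin{proposition}\label{prop.realize}
Let $\sC$ be a set of classes of the form $\ch_k(E|_X)$, with $k>0$ and $E$ a
holomorphic vector bundle on $\sX$. Assume that for all $a\ge2$, every class in
$H^{n-a,a}$ annihilated by $\sC$ belongs to $Y^a$. Then a higher deformation
$\xi$ is gauge equivalent to some $\xi_{f_g}$ if and only if it preserves all the
classes in $\sC$.
\end{proposition}

\begin{proof}
Every $\xi_{f_g}$ preserves $\sC$, by Proposition~\ref{prop.chern}.
Conversely, let $\xi$ preserve $\sC$. Suppose that $g$ has been chosen so that, up to gauge,
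$\xi\equiv_a\xi_{f_g}+\delta$ for some $\delta$; for $a=2$ we may take $g=0$. By
Lemma~\ref{lem.commute}, the class $[\delta\contr\Omega]$ is annihilated by
$\sC$. So there is a homogeneous polynomial $\gamma$ of degree $a$ such that
\[
[\delta\contr\Omega]=u^{n-a,a},\qquad u=\gamma(-\de_t)[\Omega_t]\big|_{t=0}.
\]
We have $v_{g+\gamma}-v_g=z^{a-1}u+O(z^a)$. By
Proposition~\ref{prop.formula} and Lemma~\ref{lem.volume}, up to gauge,
$\xi_{f_{g+\gamma}}\equiv_a\xi_{f_g}+\delta'$ with $\delta'$ cohomologous to
$\delta$. By Lemma~\ref{lem.variation}, a further gauge transformation gives
$\xi\equiv_a\xi_{f_{g+\gamma}}$. We replace $g$ by $g+\gamma$ and $a$ by $a+1$. The
process ends after the step $a=n$.
\end{proof}

\begin{theorem}\label{thm.image}
Let $X$ be Calabi-Yau. Assume that for all $a\ge2$, every class in $H^{n-a,a}$
annihilated by the odd Chern characters of $T_X$ is a sum of iterated contractions of
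$\Omega$ with classes in $H^1(T_X)$. Then a higher deformation of $X$ comes
from a Morse-Bott function if and only if it preserves $\ch_k(T_X)$ for every
odd $k$. In particular, every higher deformation of a complex torus comes from a
Morse-Bott function.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm.obstruction}. The base of the Kuranishi family is smooth, by the
Bogomolov-Tian-Todorov theorem. We apply
Proposition~\ref{prop.realize} to this family, with $E=T_{\sX/S}$. On a torus the Chern
characters of positive degree vanish, and the algebra $\bigoplus_aH^a(\wedge^aT_X)$
is generated by $H^1(T_X)$.
\end{proof}

Call a higher deformation \emph{algebraic} if it is gauge equivalent to $\xi_f$ for
a regular Morse-Bott function $f$ on a smooth quasi-projective variety, with critical
locus $X$.

\begin{theorem}\label{thm.ci}
Let $X\subset\Proj^N$ be a smooth Calabi-Yau complete intersection of
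dimension $n\ge2$, and let $\ell$ be the hyperplane class.
\begin{enumerate}
\item If $n$ is odd or $n=2$, every higher deformation of $X$ is algebraic.
\item If $n\ge4$ is even, a higher deformation is algebraic if and only if it
preserves $\ell$, and some higher deformations do not preserve $\ell$.
\item If $n\ge6$ is even, a higher deformation that does not preserve $\ell$
comes from no holomorphic Morse-Bott function.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G_1,\dots,G_c$ be the equations of $X$, of degrees $d_1,\dots,d_c$ with
$\sum d_i=N+1$. Let $\sX\to S$ be the family of smooth complete intersections
$\{G_i+t_i=0\}$, where $S$ is Zariski open in $\bigoplus H^0(\Proj^N,\Oh(d_i))$. The
functions $f_g$ are then regular, so every $\xi_{f_g}$ is algebraic.

We use the description of the primitive cohomology by the Jacobian ring
\cite{Terasoma,Konno}. Let $R$ be the Jacobian ring of $\sum u_iG_i(x)$, bigraded by
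$\deg x_j=(0,1)$ and $\deg u_i=(1,-d_i)$. There are isomorphisms
$R_{a,0}\cong H^{n-a,a}_{\mathrm{prim}}$ under which the Kodaira-Spencer classes of the family act, up
to nonzero constants, as multiplication by $R_{1,0}$. Every monomial of
bidegree $(a,0)$ is a product of monomials of bidegree $(1,0)$. Hence
\[
Y^a=H^{n-a,a}_{\mathrm{prim}}.
\]

In case (1), all of $H^{n-a,a}$ is primitive for $a\ge2$, and we apply
Proposition~\ref{prop.realize} with $\sC$ empty.

In case (2), the same proposition with $\sC=\{\ell\}$ shows that a deformation which preserves $\ell$ is
algebraic. Conversely, an ample line bundle on $U$ restricts to a positive multiple of
$\ell$, since $b_2(X)=1$. So an algebraic deformation preserves $\ell$, by
Proposition~\ref{prop.chern}. If $[\delta\contr\Omega]=\ell^{n/2}$, then the deformation given by
Lemma~\ref{lem.unobstructed} does not preserve $\ell$, by Lemma~\ref{lem.commute}.

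In case (3) we have
\[
\ch_3(T_X)=\frac16\sum_i(d_i-d_i^3)\,\ell^3,
\]
a nonzero multiple of $\ell^3$. Since $\ell^{n/2+3}\ne0$, the classes in $H^n(X,\C)$
annihilated by $\ch_3(T_X)$ are exactly the primitive ones. If $f$ is any
Morse-Bott function along $X$, then $\xi_f$ preserves $\ch_3(T_X)$ by Theorem~\ref{thm.obstruction}. By
Proposition~\ref{prop.realize} with $\sC=\{\ch_3(T_X)\}$, it is gauge equivalent to some
$\xi_{f_g}$. It therefore preserves $\ell$.
\end{proof}

\end{document}
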